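# Canonical minimal resolutions of lattice ideals: boundedly many turns and sharp characteristic bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a canonical closed formula for the minimal free resolution of every positively graded lattice ideal in $n$ variables, valid in characteristic $0$ and in every characteristic $p>n$. For each prime $p<n$, no canonical minimal resolution exists, even for toric ideals. The differential is a sum over lattice paths whose number of turns is bounded in terms of $n$ alone. Consequently, for fixed $n$, the entire resolution can be computed in polynomial time as a short rational generating function. We also prove Tchernev's conjecture that transcendental field extensions are unavoidable for symmetry-preserving minimal resolutions of toric rings, and we show that transcendence degree one suffices.

## 1. Introduction

Let $k$ be a field, $R=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. All lattices $L\subseteq\mathbb Z^n$ in this paper satisfy $L\cap\mathbb N^n=\{0\}$. The lattice ideal $I_L=(x^u-x^v:u-v\in L)$ is *toric* if $L$ is saturated. Let $\operatorname{Aut}L$ be the group of coordinate permutations that preserve $L$.

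### Previous results

Li, Miller and Ordog [LMO, Theorem 4.5] constructed a canonical closed-form minimal resolution of $R/I_L$, extending the sylvan resolution of monomial ideals [EMO]. Their theorem has two limitations.

- The field must be *torsionless*: its characteristic must not divide certain torsion orders and weighted spanning-tree counts of the Koszul simplicial complexes. Very large primes can be excluded (Example 4.2). In the excluded characteristics their resolution requires choices.
- The coefficient of $x^u$ is a sum over all monotone lattice paths with displacement $-u$. There can be exponentially many in $|u|=\sum u_j$, and every point of a path contributes a denominator.

Tchernev [T] constructed canonical minimal resolutions of toric rings and monomial ideals by an iterative procedure. It works in all characteristics, but in finitely many of them it needs a transcendental extension of $k$. For each prime $p$ he found a monomial ideal with no symmetry-preserving minimal resolution over any field algebraic over $\mathbb F_p$. He conjectured that the same happens for toric rings. More recently, Han [H] used Moore–Penrose inverses over $\mathbb C$ to obtain canonical minimal resolutions of toric substacks by line bundles.

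For fixed $n$, short rational generating functions can be computed in polynomial time for the Hilbert series of a toric ring [BW] and for its Gröbner bases [DHHHSY].

### Setting

We work with a class of modules that includes both lattice ideals and monomial ideals. Put $\Gamma=\mathbb Z^n/L$ and let $Q\subseteq\Gamma$ be the image of $\mathbb N^n$, so that $R/I_L=k[Q]$. A *datum* is a triple $\mathcal D=(L,U,U')$ in which $U'\subseteq U\subseteq Q$ are closed under adding elements of $Q$. It defines a subquotient $N=kU/kU'$ of $k[Q]$, with basis $\chi^c$ for $c\in U\setminus U'$. Examples are:

- $R/I_L$, with $U=Q$ and $U'=\varnothing$;
- monomial ideals, with $L=0$ and $U'=\varnothing$;
- $R/(I_L+J)$ for any monomial ideal $J$.

A construction of resolutions is *canonical* if it commutes with relabelling the variables. The Moore–Penrose construction of [LMO] has this property.

Let $G\subseteq S_n$ be the stabilizer of $\mathcal D$. A $\Gamma$-graded free resolution of $N$ is *equivariant* if its terms are $R\otimes V_i$, where the $V_i$ are representations of $G$ with $\gamma (V_i)_b=(V_i)_{\gamma b}$, and its differentials and augmentation commute with $G$. Canonical resolutions are equivariant.

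### New results

**Theorem A.** Suppose that $\operatorname{char}k=0$ or $\operatorname{char}k>n$. For every datum, formula (2) below, with uniform weights, defines a canonical minimal free resolution of $N$. It has the following properties.

1. The coefficient of $x^u$ in the differential is a sum over lattice paths with fewer than $2^{n+2}$ straight segments.
2. The weight of a path depends only on the directions of its segments and the Koszul complexes along them, and not on the lengths of the segments. All weights lie in a finite set depending only on $n$ and $k$.
3. Over $\mathbb Q$, all coefficients have a common denominator depending only on $n$. For fixed $n$ they are bounded by a polynomial in $|u|$.

For $N=R/I_L$, the same formula with other explicit weights is canonical whenever $\operatorname{char}k$ does not divide $|\operatorname{Aut}L|$.

For $p>n$, Maschke's theorem already gives the abstract existence of equivariant resolutions. The content of Theorem A is the formula. Properties 1–3 improve on [LMO] in characteristic $0$ as well, and they lead to the next result.

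**Theorem B.** Fix $n$ and let $k=\mathbb Q$. Given a basis of $L$ in binary, one can compute in polynomial time a short rational generating function for all the differentials of this resolution of $R/I_L$. Any single coefficient can also be computed in polynomial time.

The resolution itself can have exponential size already for $n=4$; see [BW, §1].

**Theorem C.** Let $\operatorname{char}k=p>0$. Every member of the indicated class in $n$ variables has an equivariant minimal resolution if and only if the indicated condition holds.

| Class | Condition |
|---|---|
| all data | $p>n$ |
| toric ideals | $p\ge n$ |
| monomial ideals | $p>n$, or $p=n\le5$ |
| lattice ideals, for $(n,p)\ne(7,7)$ | $p>n$, or $p=n\le5$ |

Thus the range of characteristics in Theorem A is optimal for the class it covers. For lattice ideals alone it is optimal for every $n\notin\{2,3,5,7\}$. We do not decide the case $n=p=7$ for nonsaturated lattices.

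**Theorem D.**

1. For every $k$ and $n$ there is an extension $k'/k$ of transcendence degree one, with an action of $S_n$ fixing $k$, over which formula (2) is canonical for all data. Here relabelling also acts on $k'$.
2. For every prime $p$ there is a standard graded toric ring with no symmetry-preserving minimal free resolution over any field algebraic over $\mathbb F_p$. This holds even if the symmetries may act on the field and need not respect any grading or basis.

Part 2 proves Tchernev's conjecture, and it shows that part 1 is optimal.

The general method of splitting a Koszul bicomplex, and the splittings defined by row and column bases, come from [EMO]. Splitting the strata of a complex and taking weighted averages of splittings come from [T]. We add two ingredients. We average over orders of the variables, and we contract in one step the entire region on which the Koszul simplicial complex is constant.

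## 2. The formula

Write $e_j$ for the $j$th unit vector and also for its image in $\Gamma$. For $\sigma\subseteq[n]$ put $e_\sigma=\sum_{j\in\sigma}e_j$. Since $L\cap\mathbb N^n=\{0\}$, there is a homomorphism $\deg:\Gamma\to\mathbb Z$ with all $\deg e_j>0$.

### Types

The *type* of $b\in\Gamma$ is the pair $\kappa(b)=(K_b,K'_b)$ of Koszul simplicial complexes
$$K_b=\{\sigma:b-e_\sigma\in U\},\qquad K'_b=\{\sigma:b-e_\sigma\in U'\}.$$
For $N=R/I_L$, the complex $K'_b$ has no faces, and $K_b$ is generated by the supports of the monomials of degree $b$.

Call $v\in[n]$ an *apex* of $\kappa=(K,K')$ if both $K$ and $K'$ are closed under $\sigma\mapsto\sigma\cup\{v\}$.

**Lemma 2.1.** We have $K_{b-e_j}\subseteq K_b$ and $K'_{b-e_j}\subseteq K'_b$. If $\kappa(b-e_j)=\kappa(b)$, then $j$ is an apex of $\kappa(b)$.

*Proof.* The inclusions hold because $U$ and $U'$ are closed under adding $e_j$. If $\sigma\in K_b=K_{b-e_j}$ and $j\notin\sigma$, then $b-e_j-e_\sigma\in U$. This says that $\sigma\cup\{j\}\in K_b$. The same argument applies to $K'_b$. ∎

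Let $\Lambda$ be the exterior algebra of $k^n$, with basis $[\sigma]$ in homological degree $|\sigma|$. Let $\partial_j$ be contraction with the $j$th dual basis vector, and let $\varepsilon_v$ be left multiplication by $[v]$. Then
$$\partial_j\varepsilon_v+\varepsilon_v\partial_j=\begin{cases}1&j=v,\\0&j\ne v.\end{cases}$$

For $\kappa=(K,K')$ let $C(\kappa)=kK/kK'$. This is a subquotient of $\Lambda$, with differential $\partial=\sum_j\partial_j$. Denote its homology by $H(\kappa)$. The complex $C(\kappa(b))$ is the degree $b$ part of the Koszul complex of $N$, so
$$H_i(\kappa(b))=\widetilde H_{i-1}(K_b,K'_b;k)=\operatorname{Tor}_i^R(N,k)_b.$$

If $v$ is an apex of $\kappa$, then $\varepsilon_v$ acts on $C(\kappa)$ and contracts it, so $H(\kappa)=0$. We also write $\partial_j$ for the map $C(\kappa(b))\to C(\kappa(b-e_j))$ given by the same formula on basis elements. In the construction we ignore all degrees $b$ with $C(\kappa(b))=0$. The remaining degrees lie in $U$.

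### Local operators

A *weighting* is a $k$-valued function $w$ on the $n!$ total orders of $[n]$ with $\sum_\prec w(\prec)=1$. The *uniform* weighting is $w=1/n!$.

**Types with an apex.** For an apex $v$ of $\kappa$, let $w_\kappa(v)$ be the total weight of the orders in which $v$ is the first apex. These numbers sum to $1$. For the uniform weighting, each is the reciprocal of the number of apexes. Put $\iota_\kappa=0$ and $\pi_\kappa=0$.

**Types without an apex.** Given $\prec$, list the faces of each size lexicographically. In the matrix of $\partial:C_i(\kappa)\to C_{i-1}(\kappa)$, let $T$ be the set of columns not spanned by earlier columns. Let $S$ be the set of rows not spanned by earlier rows.

The columns in $T$ form a basis of the image, and projection to the coordinates in $S$ is injective on the image. Hence the square submatrix indexed by $S\times T$ is invertible. Let $s_\prec:C_{i-1}(\kappa)\to C_i(\kappa)$ be its inverse, extended by zero. This is the splitting attached to the lexicographically first *hedge* in the sense of [EMO]. Its entries are ratios of minors of the boundary matrix.

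By construction $\partial s_\prec\partial=\partial$. Hence $s=\sum_\prec w(\prec)s_\prec$ satisfies $\partial s\partial=\partial$. Following [T, §2], define
$$\iota_\kappa(\bar z)=(1-\partial s)z,\qquad \pi_\kappa(c)=\overline{(1-s\partial)c},\qquad h_\kappa=s\partial s(1-s\partial),$$
where $\bar z$ is the homology class of a cycle $z$. These maps satisfy
$$\pi\iota=1,\qquad 1-\iota\pi=\partial h+h\partial,\qquad h^2=0,\quad h\iota=0,\quad \pi h=0.\tag{1}$$
The first identity is clear. The second follows from $\iota\pi=(1-\partial s)(1-s\partial)$, $\partial h=\partial s(1-s\partial)$ and $h\partial=s\partial$. The last three hold because $s\partial$ and $\partial s$ are idempotent.

### Broken paths

A *broken path* $\lambda$ from $b$ is a sequence
$$b=c_0\to b_1\rightsquigarrow c_1\to b_2\rightsquigarrow\cdots\rightsquigarrow c_{m-1}\to b_m\qquad(m\ge1)$$
of labelled moves of two kinds. Put $\kappa_0=\kappa(b)$ and $\kappa_r=\kappa(b_r)$.

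- An *exit* $c_{r-1}\to b_r$ is labelled by an index $j_r$. It satisfies $b_r=c_{r-1}-e_{j_r}$ and $\kappa_r\ne\kappa_{r-1}$.
- If $\kappa_r$ has an apex, the *run* $b_r\rightsquigarrow c_r$ is labelled by an apex $v_r$ and an integer $t_r\ge0$. It satisfies $c_r=b_r-t_re_{v_r}$ and $\kappa(c_r)=\kappa_r$. Put $\eta_r=w_{\kappa_r}(v_r)\,\varepsilon_{v_r}$.
- If $\kappa_r$ has no apex, the run is trivial: $c_r=b_r$ and $t_r=0$. Put $\eta_r=h_{\kappa_r}$.

The *exponent* and the *weight* of $\lambda$ are
$$u(\lambda)=\sum_r e_{j_r}+\sum_r t_re_{v_r}\in\mathbb N^n,\qquad
W(\lambda)=\pi_{\kappa_m}\partial_{j_m}\eta_{m-1}\partial_{j_{m-1}}\cdots\eta_1\partial_{j_1}\iota_{\kappa_0}.$$
The *shape* of $\lambda$ is the list of all $\kappa_r$, $j_r$ and $v_r$. The weight depends only on the shape.

Let $R\langle b\rangle$ be the free module on a generator of degree $b$, and put
$$F=\bigoplus_{b\in\Gamma}R\langle b\rangle\otimes H(\kappa(b)).$$
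Define
$$\boxed{\,D(\langle b\rangle\otimes z)=\sum_{\lambda\text{ from }b}x^{u(\lambda)}\,\langle b-u(\lambda)\rangle\otimes W(\lambda)z.\,}\tag{2}$$
Write $D(b,u):H(\kappa(b))\to H(\kappa(b-u))$ for the coefficient of $x^u$.

**Theorem 2.2.** For every field, weighting and datum, $(F,D)$ is a minimal $\Gamma$-graded free resolution of $N$. Every broken path has $m<2^{n+1}$.

**Example 2.3.** Take the example of [LMO], where $x,y,z$ have degrees $4,3,5$ in $\Gamma=\mathbb Z$. The complex $K_{14}$ is the boundary of a triangle, with cycle $\omega=[xy]+[yz]-[xz]$. Three broken paths contribute to $D\omega$:
$$14\to10,\qquad 14\to9,\qquad 14\to11\rightsquigarrow11\to8.$$
The third uses the unique apex $y$ of $K_{11}$. The three weights send $\omega$ to the classes of $[y]-[z]$, $[x]-[y]$ and $[z]-[x]$. The result is the syzygy
$$x(xy^2-z^2)+z(xz-y^3)+y^2(yz-x^2)=0.$$

## 3. Proof of Theorem 2.2

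We use the homological perturbation lemma in the following form; see [C] or [H, §3].

> Let $(X,d_0)$ and $(F,0)$ be complexes of graded $R$-modules. Let $\iota:F\to X$ and $\pi:X\to F$ be chain maps, and let $h$ be a homotopy, satisfying (1) with $d_0$ in place of $\partial$. Suppose that $d_0-\delta$ is a differential and that $h\delta$ is nilpotent. Put $D=\sum_{r\ge0}\pi\delta(h\delta)^r\iota$. Then $D^2=0$, and $\sum_{r\ge0}(h\delta)^r\iota$ is a homotopy equivalence $(F,-D)\to(X,d_0-\delta)$.

**Step 1: a nonminimal resolution.** Let $\mu_j$ denote multiplication by $x_j$ on $N$. The operators $1\otimes\mu_j-x_j\otimes1$ form a regular sequence on $R\otimes_kN$, with quotient $N$. Their Koszul complex $X=R\otimes\Lambda\otimes N$ is therefore a free resolution of $N$.

Label the basis element $[\sigma]\otimes\chi^c$ by its degree $b=c+e_\sigma$. Then
$$X=\bigoplus_bR\langle b\rangle\otimes C(\kappa(b)),\qquad
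d(\langle b\rangle\otimes z)=\langle b\rangle\otimes\partial z-\sum_jx_j\langle b-e_j\rangle\otimes\partial_jz.$$
Write $d=d_0-\delta$, where
$$\delta(\langle b\rangle\otimes z)=\sum_{j:\ \kappa(b-e_j)\ne\kappa(b)}x_j\langle b-e_j\rangle\otimes\partial_jz.$$
Thus $d_0$ preserves types, and $\delta$ is the sum of the exits.

**Step 2: the part of a fixed type.** Fix $\kappa$ and put $M_\kappa=\bigoplus_{\kappa(b)=\kappa}R\langle b\rangle$. Define $\theta_j\in\operatorname{End}_R(M_\kappa)$ by
$$\theta_j\langle b\rangle=\begin{cases}x_j\langle b-e_j\rangle&\text{if }\kappa(b-e_j)=\kappa,\\0&\text{otherwise.}\end{cases}$$
By Lemma 2.1, if $b$ and $b-u$ both have type $\kappa$, with $u\in\mathbb N^n$, then so does $b-u'$ for all $0\le u'\le u$. Hence $\theta_i\theta_j\langle b\rangle$ equals $x_ix_j\langle b-e_i-e_j\rangle$ if that degree has type $\kappa$, and equals zero otherwise. So the $\theta_j$ commute.

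On $M_\kappa\otimes C(\kappa)$ we have
$$d_0=\sum_j(1-\theta_j)\otimes\partial_j.$$
In particular $d_0^2=0$.

**Step 3: contracting each type.** If $\kappa$ has no apex, then every $\theta_j$ vanishes by Lemma 2.1, so $d_0=1\otimes\partial$. We use the maps $\iota_\kappa,\pi_\kappa,h_\kappa$, which satisfy (1).

Suppose that $\kappa$ has an apex. All relevant degrees $b$ satisfy $\deg b\ge0$, so each $\theta_v$ is locally nilpotent. Thus $1-\theta_v$ is invertible, and
$$(1-\theta_v)^{-1}\langle b\rangle=\sum_{t\ge0:\ \kappa(b-te_v)=\kappa}x_v^t\,\langle b-te_v\rangle.\tag{3}$$
On $M_\kappa\otimes C(\kappa)$ put
$$h=\sum_{v\text{ apex}}w_\kappa(v)\,(1-\theta_v)^{-1}\otimes\varepsilon_v.$$
Since the $\theta_j$ commute,
$$d_0h+hd_0=\sum_{j,v}w_\kappa(v)(1-\theta_j)(1-\theta_v)^{-1}\otimes(\partial_j\varepsilon_v+\varepsilon_v\partial_j)=\sum_vw_\kappa(v)=1.$$
Also $h^2=0$, because the $\varepsilon_v$ anticommute and square to zero. So (1) holds with $\iota=\pi=0$.

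Summing over all types gives maps $\iota,\pi,h$ for $(X,d_0)$ and $(F,0)$ that satisfy (1).

**Step 4: perturbation.** The integer $|K_b|+|K'_b|$ lies between $1$ and $2^{n+1}$. It is preserved by $h$, and by Lemma 2.1 every exit decreases it. Hence $h\delta$ is nilpotent, and every broken path has $m<2^{n+1}$.

The perturbation lemma now applies. By (3), the expansion of $\pi\delta(h\delta)^{m-1}\iota$ is exactly the part of (2) coming from paths with $m$ exits. Thus $(F,-D)$, and hence $(F,D)$, is a free resolution of $N$. Its augmentation sends a generator $\langle b\rangle\otimes[\varnothing]$ of $F_0$ to $\chi^b$. It is minimal because $u(\lambda)\ne0$ for every path. ∎

## 4. Canonical weightings

A permutation $\gamma\in S_n$ acts on $R$, $\Lambda$, data, types and orders. It therefore induces an isomorphism $F(\mathcal D)\to F(\gamma\mathcal D)$. We allow $S_n$ to act on $k$ by field automorphisms. This action is trivial except in Theorem D.

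**Lemma 4.1.** Suppose that the weightings $w$ for $\mathcal D$ and $w'$ for $\gamma\mathcal D$ satisfy $w'(\gamma{\prec})=\gamma(w(\prec))$. Then $F(\mathcal D)\to F(\gamma\mathcal D)$ commutes with the differentials (2).

*Proof.* The permutation $\gamma$ carries broken paths to broken paths, $\partial_j$ to $\partial_{\gamma j}$, and $\varepsilon_v$ to $\varepsilon_{\gamma v}$. It permutes the basis of $\Lambda$ up to sign, and it carries the sets $S,T$ for $(\kappa,\prec)$ to those for $(\gamma\kappa,\gamma{\prec})$. So it carries $s_\prec$, whose entries lie in the prime field, to $s_{\gamma\prec}$. The hypothesis on the weightings now shows that it carries $W(\lambda)$ to $W(\gamma\lambda)$. ∎

**Proof of Theorem A.** The uniform weighting exists because $n!\ne0$ in $k$. Theorem 2.2 and Lemma 4.1 then give a canonical minimal resolution.

A broken path has at most $2m-1<2^{n+2}$ straight segments. For given $n$ there are finitely many types, and $m$ is bounded, so there are finitely many shapes. This proves properties 1 and 2.

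Over $\mathbb Q$, fix a basis of each $H(\kappa)$. The finitely many weight matrices have a common denominator. For given $b$ and $u$, each shape is realized by at most $(|u|+1)^{2^{n+1}}$ paths. This proves property 3.

For the last assertion, form the Hermite normal form of $L$ with the coordinates listed in each order $\prec$. Let $O(L)$ be the set of orders for which this matrix is lexicographically least. Two orders give the same matrix exactly when they differ by an element of $\operatorname{Aut}L$. Hence $|O(L)|=|\operatorname{Aut}L|$, and also $O(\gamma L)=\gamma O(L)$. Take $w=1/|\operatorname{Aut}L|$ on $O(L)$ and $w=0$ elsewhere, and apply Lemma 4.1. ∎

**Proof of Theorem D(1).** For every field $k$, the rational function field $k(\xi)$ is Hilbertian [FJ, Chapter 13]. Specializing the generic polynomial of degree $n$ gives a Galois extension $k'/k(\xi)$ with group $S_n$. Choose $\alpha\in k'$ of trace $1$. Put $w(\gamma{<})=\gamma(\alpha)$, where $<$ is the usual order. This is a weighting, and Lemma 4.1 applies with $w'=w$. The pair $(k',\alpha)$ is chosen once for all data. ∎

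One can avoid even that choice by working over $k(\xi_1,\dots,\xi_n)$ with
$$w(\prec)=\prod_{i\prec j}\frac{\xi_i}{\xi_i-\xi_j}.$$
These weights sum to $1$ by the expansion of the Vandermonde determinant.

**Example 4.2.** The torsionless hypothesis can exclude primes far larger than $n$. Given a connected simple graph $(V,E)$, take variables $x_v$ for $v\in V$ and $y_e$ for $e\in E$. Let $L$ be generated by the differences of the exponent vectors of the monomials $y_ex_ux_v$, where $e=uv$.

The $y$-coordinates show that $L$ is saturated and that these are all the monomials of their common degree $b$. So $K_b$ is the graph with a triangle attached along each edge. If the graph has $\tau$ spanning trees, then the $1$-skeleton of $K_b$ has $3^{|V|-1}2^{|E|-|V|+1}\tau$. By [LMO, Definition 3.4], every prime dividing this number is excluded.

For the cone over a path with $r$ vertices, $n=3r$ and $\tau$ is the Fibonacci number $f_{2r}$. For $r=47$ we get a toric ideal in $141$ variables for which the prime $f_{47}=2971215073$ is excluded. Theorem A covers every prime above $141$.

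## 5. Proof of Theorem B

Assume $L\neq0$. Let $\ell_1,\dots,\ell_\rho$ be the Hermite basis of $L$, with positive pivots $a_i$ in positions $q_i$. The set
$$\Pi=\{b\in\mathbb Z^n:0\le b_{q_i}<a_i\text{ for all }i\}$$
contains exactly one representative of each element of $\Gamma$.

Regard each $D(b,u)$ as an endomorphism of $\bigoplus_\kappa H(\kappa)$, a finite-dimensional space depending only on $n$. The matrix of Laurent polynomials
$$\mathcal G_L(y,z)=\sum_{b\in\Pi}\sum_{u\in\mathbb N^n}D(b,u)\,y^bz^u$$
records the entire differential. The precise claim is that each entry of $\mathcal G_L$ can be computed in polynomial time in *short form*. This means a rational linear combination of fractions $Y^{a}/\prod_{i=1}^s(1-Y^{c_i})$, where $Y=(y,z)$ and $s$ is bounded in terms of $n$.

Barvinok and Woods [BW, Theorem 1.7, Corollary 3.7, Theorem 2.6] proved that, in fixed dimension, the following can be computed in short form in polynomial time:

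- the generating function of a coordinate projection of the integer points of a rational polytope;
- the generating function of a Boolean combination of a fixed number of finite sets given in short form;
- a monomial substitution in a Laurent polynomial given in short form, including evaluation at $(1,\dots,1)$.

**Bounding the parameters.** We recall the standard degree bound (compare [S, Chapter 4]). Let $\Delta$ be the largest absolute value of a maximal minor of the basis matrix. Each element of a reduced Gröbner basis of $I_L$ has the form $x^{\ell^+}-x^{\ell^-}$, where $\ell$ is irreducible in the intersection of $L$ with an orthant. By Cramer's rule, each extreme ray of the corresponding cone contains a nonzero vector of $L$ with entries at most $\Delta$ in absolute value. Carathéodory's theorem then gives $\|\ell\|_\infty\le n\Delta$.

By the Taylor resolution, the Betti degrees of the initial ideal lie in $[0,n\Delta]^n$. By upper semicontinuity [MS, Theorem 8.29], every Betti degree of $R/I_L$ has a representative in this box. Reducing it by the Hermite basis gives a representative in $\Pi\cap[-B,B]^n$, where $B=n\Delta(1+\max_i\|\ell_i\|_\infty)^n$.

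Linear programming gives a positive integer grading $\deg$ of polynomial bit size. Every run on a path from $b$ has $t_r\le\deg b$. Hence the parameters $(b,t_1,\dots,t_{m-1})$ of all paths contributing to $\mathcal G_L$ lie in a computable integer box $\mathcal B\subseteq\Pi\times\mathbb N^{m-1}$ of polynomial bit size.

**Summing over one shape.** Fix a shape, and set $t_r=0$ for the types without an apex. The points $b_r$ and $c_r$, lifted to $\mathbb Z^n$, are affine functions of $(b,t)$. A point $(b,t)\in\mathcal B$ defines a path of this shape exactly when these $2m$ points have the prescribed types.

That requirement is a Boolean combination of at most $2m\cdot2^n$ conditions $c(b,t)\in L+\mathbb N^n$, with $c$ affine. Each such condition defines the projection of the integer points of
$$\Big\{(b,t,\nu):\ (b,t)\in\operatorname{conv}\mathcal B,\ \ c(b,t)-\sum_i\nu_i\ell_i\ge0\Big\}.$$
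This polyhedron is bounded, because $\mathbb RL\cap\mathbb R^n_{\ge0}=\{0\}$. Its ambient dimension is less than $2n+2^{n+1}$, which is fixed.

We can therefore compute the generating function of all paths of this shape. The exponent $u(\lambda)$ is affine in $t$, so a monomial substitution and multiplication by a monomial give $\sum_\lambda y^bz^{u(\lambda)}$. Multiplying by the constant weight of the shape, and summing over the boundedly many shapes, gives $\mathcal G_L$.

To compute a single coefficient $D(b,u)$, fix $b$, impose the linear equations $u(\lambda)=u$, and count the paths of each shape by evaluating at $(1,\dots,1)$. ∎

## 6. An obstruction, and Tchernev's conjecture

In this section $\operatorname{char}k=p$, and $P=\langle\gamma\rangle$ is a group of order $p$. For a finite-dimensional $kP$-module $V$, let $\nu(V)$ be the number of Jordan blocks of $\gamma$ of size less than $p$. Every Tate cohomology group $\widehat H^j(P,V)$ has dimension $\nu(V)$.

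For a bounded complex $C$ of $kP$-modules with finite-dimensional homology, let $\tau(C)$ be the dimension of the Tate hypercohomology group $\widehat H^0(P,C)$. We use the following standard facts from Smith theory; see [B, Chapters VI–VII].

- The number $\tau$ is additive on direct sums and invariant under quasi-isomorphisms.
- Tate hypercohomology has long exact sequences, and it vanishes on bounded complexes of free modules.
- The hypercohomology spectral sequence gives
$$\tau(C)\le\sum_i\nu(H_iC),\tag{4}$$
with equality if $C$ has zero differential.

**Lemma 6.1.** Let $P\subseteq S_n$ preserve $\mathcal D$. Suppose that $P$ acts on a minimal free resolution $E$ of $N$ by $k$-linear chain maps that satisfy $\gamma(rf)=\gamma(r)\gamma(f)$ and induce the natural action on $N$. Then equality holds in (4) for $C=C(\kappa(b))$, for every $P$-fixed $b\in\Gamma$.

*Proof.* Let $\mathrm{Kos}$ be the Koszul resolution of $k$ over $R$, with its natural action. There are equivariant quasi-isomorphisms
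$$E\otimes_Rk\ \longleftarrow\ E\otimes_R\mathrm{Kos}\ \longrightarrow\ N\otimes_R\mathrm{Kos}.$$
The complex on the left has zero differential, so equality holds in (4) for $N\otimes_R\mathrm{Kos}$.

As a complex of $kP$-modules, $N\otimes_R\mathrm{Kos}$ is the direct sum of $C(\kappa(b))$ and the part in all other degrees. Both summands satisfy (4), so both satisfy it with equality. ∎

The action on $E$ in this lemma need not respect any grading.

**Proof of Theorem D(2).** Take variables $z$ and $x_i,y_i,u_i,v_i$ for $1\le i\le2p$. Let $L$ consist of the integer vectors $\ell$ with
$$\ell_{x_i}=\ell_{y_i},\qquad \ell_{u_i}=\ell_{v_i},\qquad \sum_i\ell_{x_i}=\sum_i\ell_{u_i},\qquad \ell_z=-4\sum_i\ell_{x_i}.$$
This lattice is saturated, its vectors have coordinate sum zero, and it contains no difference of two distinct unit vectors. So $R/I_L$ is a standard graded toric ring, presented by the minimal generators of its semigroup.

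The group $S_{2p}$ preserves $L$ by permuting the subscripts. Let $k$ be algebraic over $\mathbb F_p$, and let $S_{2p}$ act on $k$ by arbitrary field automorphisms. Suppose that the resulting action on $R/I_L$ lifts to an action on a minimal free resolution by chain maps with $\gamma(rf)=\gamma(r)\gamma(f)$.

Let $\gamma$ be a product of two disjoint $p$-cycles. It is even, so it lies in the commutator subgroup of $S_{2p}$. Since $\operatorname{Aut}k$ is abelian, $\gamma$ acts trivially on $k$. Thus Lemma 6.1 applies to $P=\langle\gamma\rangle$.

Let $b$ be the degree of $z^4$, which is fixed by $P$. The monomials of degree $b$ are $z^4$ and the products $x_iy_iu_jv_j$. Hence $K_b$ is the disjoint union of the vertex $z$ and a connected complex $K^+$.

A face of $K^+$ contains at most one variable with each letter, and $\gamma$ fixes no subscript. So $P$ permutes the nonempty faces of $K^+$ freely. The span of $[\varnothing]$ and $[z]$ is therefore an acyclic subcomplex of $C(\kappa(b))$ whose quotient consists of free $kP$-modules. It follows that $\tau(C(\kappa(b)))=0$.

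On the other hand, $H_1(\kappa(b))=\widetilde H_0(K_b;k)$ is one-dimensional, so it has $\nu=1$. This contradicts Lemma 6.1. ∎

## 7. Proof of Theorem C

Theorem A settles $p>n$. Below, $\gamma$ is the cycle on $x_1,\dots,x_p$ and $P=\langle\gamma\rangle$. In characteristic $p$, every one-dimensional representation of $P$ is trivial.

### 7.1. The case $p<n$

We use the variables $x_1,\dots,x_p,y$. Any further variables play no role.

**A toric example.** The toric ideal of the matrix $(1,\dots,1,p+1)$ is
$$I=(x_2-x_1,\ \dots,\ x_p-x_1,\ y-x_1^{p+1}).$$
It has exactly one minimal generator in the degree of $y$. An equivariant minimal resolution would give a $\gamma$-invariant minimal generator $f$ of that degree.

Modulo the forms $x_i-x_1$, the polynomial $f$ is a nonzero scalar multiple of $y-x_1^{p+1}$. Hence $f(1,\dots,1,0)\ne0$. But $P$ permutes the monomials of degree $p+1$ in $x_1,\dots,x_p$ freely, so invariance forces $f(1,\dots,1,0)=0$. This is a contradiction.

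**A monomial example.** Let $I$ be generated by $f_0=(x_1\cdots x_p)^2$ and $f_i=yx_i$ for $1\le i\le p$. Let $b$ be the degree of $yf_0$. Then $K_b$ is the disjoint union of the vertex $y$ and the simplex on the $x_i$. So $\operatorname{Tor}_1(I,k)_b$ is one-dimensional.

An equivariant minimal resolution would give an invariant minimal syzygy
$$\sum_{i=0}^pc_i\,\frac{x^b}{f_i}\,E_i,\qquad \sum_{i=0}^p c_i=0,$$
where $E_i$ is the homogeneous basis element mapping to $f_i$. Invariance gives $c_1=\dots=c_p$, and hence $c_0=0$. The syzygy is then a combination of the syzygies $x_jE_i-x_iE_j$ for $i,j\geq1$, which have smaller degree. This contradicts minimality.

These two examples settle $p<n$ for all four classes.

### 7.2. Counterexamples with $p=n$

**All data.** The toric argument above, with $y$ deleted, applies to
$$R/(x_2-x_1,\ \dots,\ x_p-x_1,\ x_1^{p+1}).$$
This ring has the form $R/(I_L+J)$, so the first row of the table is proved.

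For the other classes we use the following observation. Suppose that $U'=\varnothing$, that $b$ is fixed by $P$, and that $K_b$ is homotopy equivalent to a $2$-torus. Then $K_b$ is not the full simplex, so $P$ permutes its nonempty faces freely. Thus
$$\tau(C(\kappa(b)))=\tau(k[\varnothing])=1.$$
The two nonzero reduced homology groups have dimensions $2$ and $1$. For odd $p$, each has $\nu\ge1$. So Lemma 6.1 rules out an equivariant minimal resolution.

**Lattice ideals, $p\ge11$.** Identify $\mathbb Z^p$ with the group ring $\mathbb Z[P]$, and put
$$u=7+\gamma+\gamma^3+\gamma^4,\qquad L=(1-\gamma)u\,\mathbb Z[P].$$
Vectors of $L$ have coordinate sum zero, and the class $b$ of $u$ is fixed by $P$.

Every vector in $u+L$ has the form $fu$, where $f\in\mathbb Z[P]$ has coefficient sum $1$. If $fu\ge0$, then
$$10=\|fu\|_1\ge(7-3)\|f\|_1.$$
Since $\|f\|_1$ is odd, it equals $1$, and $f$ is a power of $\gamma$. Hence $K_b$ is generated by the translates of $\{0,1,3,4\}$ in $\mathbb Z/p$.

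Let $\mathbb T$ be the quotient of $\mathbb R^2$ by the kernel of the map $\mathbb Z^2\to\mathbb Z/p$, $(i,j)\mapsto i+3j$. This torus is tiled by $p$ unit squares, whose vertex sets are the facets of $K_b$. The nine residues $i+3j$ with $i,j\in\{-1,0,1\}$ are distinct. So each square is embedded, and two squares are either disjoint or meet in a single common face.

Consequently, any family of squares has empty or contractible intersection. The intersection is nonempty exactly when the squares share a vertex. The cover of $\mathbb T$ by squares and the cover of $K_b$ by facets therefore have the same nerve. By the nerve theorem $K_b\simeq\mathbb T$, and the observation applies.

**Monomial ideals, $p\ge7$.** For $p\ge11$, let $K$ be the complex just constructed. For $p=7$, let $K$ be the seven-vertex torus, whose facets are the translates of $\{0,1,3\}$ and $\{0,2,3\}$. The ideal generated by the monomials $\prod_{j\notin\sigma}x_j$, for $\sigma\in K$, is $P$-invariant and has $K_{(1,\dots,1)}=K$. The observation applies again.

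### 7.3. Existence with $p=n$

**Toric ideals.** If $p\nmid|\operatorname{Aut}L|$, use the last assertion of Theorem A. Otherwise $L$ is invariant under a $p$-cycle. As a representation of that cycle, $\mathbb Q^p$ is the sum of two nonisomorphic irreducibles: the line through $(1,\dots,1)$ and the sum-zero hyperplane.

Since $L$ is saturated and meets $\mathbb N^p$ trivially, it is zero or the full sum-zero lattice. In both cases $I_L$ is generated by an $S_p$-stable space of linear forms. The Koszul complex on that space is an equivariant minimal resolution.

**Lattice and monomial ideals, $p\le5$.** We treat every datum with $U'=\varnothing$.

First, a complex on $p\le5$ vertices that is invariant under a $p$-cycle has reduced homology in at most one degree. For $p=2,3$ it is a skeleton of the simplex. For $p=5$ there are two orbits of edges, each forming a pentagon, and two orbits of triangles, each forming a Möbius strip that contains all ten edges. Faces of every other size form a single orbit. So the complex is a skeleton, a pentagon or a Möbius strip, and the claim follows.

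Let $G\subseteq S_p$ be the stabilizer of the datum. We construct the resolution inductively. Let $Z$ be the $i$th syzygy module with its $G$-action, starting from $Z=N$ for $i=0$. It suffices to find a graded $G$-equivariant $k$-linear section of $Z\to Z/\mathfrak mZ$, since we can then take $V_i=Z/\mathfrak mZ$.

By averaging over cosets, it suffices to find a section that is equivariant for a Sylow $p$-subgroup of $G$. If that subgroup is trivial, any graded section works. Otherwise we may assume that it is $P$. On a free $P$-orbit of degrees, choose a section in one degree and translate it.

It remains to treat a fixed degree $b$ with $(Z/\mathfrak mZ)_b=H_i(\kappa(b))\ne0$. The degree $b$ part of the Koszul complex of $Z$ has terms
$$A_j=\bigoplus_{|\sigma|=j}[\sigma]\otimes Z_{b-e_\sigma}.$$
This complex has three properties.

- For $0<j<p$, the module $A_j$ is free over $kP$, because $P$ permutes the $j$-subsets freely.
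- We have $A_p=0$. Indeed, $K_b$ has nonzero homology, so it is not the full simplex and $b-e_{[p]}\notin U$. All degrees of $Z$ lie in $U$.
- For $j>0$ we have $H_j(A)=\operatorname{Tor}_j(Z,k)_b=H_{i+j}(\kappa(b))=0$, because $K_b$ has homology in only one degree.

Thus $A_{\ge1}$ is a finite free $kP$-resolution of the image $(\mathfrak mZ)_b$ of $A_1\to A_0=Z_b$. Since $kP$ is self-injective, a module with a finite free resolution is injective. So $(\mathfrak mZ)_b$ is a $kP$-direct summand of $Z_b$, which gives the required section. This completes the proof of Theorem C. ∎
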